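# Coupling from the past for probabilistic cellular automata in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a probabilistic cellular automaton (PCA) on $\mathbb Z^d$ is exponentially ergodic if and only if it admits a translation-invariant coupling from the past whose coalescence time has an exponential tail. Neither monotonicity nor positive rates is assumed. In particular, its invariant measure is a finitary factor of an i.i.d. field. With positive rates and a weak locality condition on the invariant measure, the coupling can be taken i.i.d. in time and of bounded range, and exponential ergodicity is stable under all small perturbations of the rule. For general PCA, results of this kind were known only in dimension one with positive rates. We also construct an ergodic PCA that is not uniformly ergodic, which disproves a conjecture of Marcovici, Sablik and Taati.

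## 1. Introduction

### 1.1 Setting

Let $S$ be a finite set and $\mathcal X=S^{\mathbb Z^d}$. Fix an integer $\rho\ge1$, and write
$$B_r=[-\rho r,\rho r]^d\cap\mathbb Z^d,\qquad A^{+r}=A+B_r .$$
A PCA is given by probability laws $p(u,\cdot)$ on $S$, indexed by $u\in S^{B_1}$. From a configuration $\xi$, all sites are updated independently, site $x$ according to $p(\xi|_{x+B_1},\cdot)$. Let $P$ be the resulting kernel. As in [2], *positive rates* means that some symbol, denoted $0$, satisfies $\kappa:=\min_u p(u,0)>0$.

We write $\|\cdot\|$ for total variation distance and $\|\cdot\|_A$ for the distance between marginals on $A$. The PCA is *ergodic* if $P^t(\xi,\cdot)$ converges weakly to the same measure $\pi$ for every $\xi$. This measure is then translation invariant. Put
$$\delta(r,t)=\sup_\xi\|P^t(\xi,\cdot)-\pi\|_{B_r}.$$
The PCA is *uniformly ergodic* if $\delta(r,t)\to0$ as $t\to\infty$ for each $r$. It is *exponentially ergodic* if, for some $C,a,b>0$,
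$$\delta(r,t)\le Cr^ae^{-bt}\qquad(r,t\ge1).\tag{1}$$

A *local coupling* of duration $t$ and range $R$ is a random map $\Phi:\mathcal X\to\mathcal X$ such that $\Phi(\xi)\sim P^t(\xi,\cdot)$ for every $\xi$, and
$$\Phi(\xi)(x)=\varphi\big((\xi(x+y),U_{x+y})_{y\in B_R}\big)$$
for an i.i.d. field $U$ and a fixed measurable function $\varphi$.

A *flow* is a sequence $\Phi_1,\Phi_2,\dots$ of independent local couplings, with durations $t_k$ and ranges $R_k$. It is *homogeneous* if the $\Phi_k$ are identically distributed. Define
$$N=\inf\{k:\ \xi\mapsto\Phi_1\circ\dots\circ\Phi_k(\xi)(0)\text{ is constant}\},\qquad \tau=t_1+\dots+t_N.$$
The flow is *successful* if $N<\infty$ almost surely. This is coupling from the past in the sense of Propp and Wilson [13].

For a successful flow, $\Phi_1\circ\dots\circ\Phi_k(\xi)$ converges to a configuration $Y$ that does not depend on $\xi$. Given $t$, take the largest $k$ with $t_1+\dots+t_k\le t$, and apply the first $k$ maps to an independent sample of $P^{t-t_1-\dots-t_k}(\xi,\cdot)$. This gives
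$$\|P^t(\xi,\cdot)-\operatorname{Law}(Y)\|_A\le |A|\,\mathbb P(\tau>t).\tag{2}$$
So the PCA is uniformly ergodic and $Y\sim\pi$. Moreover $Y$ is a *finitary factor of an i.i.d. field*: it is a translation-equivariant function of the field, and $Y(0)$ is determined by the field within an almost surely finite *coding radius*. Here that radius is at most $\rho(R_1+\dots+R_N)$.

### 1.2 Previous results

The basic question is whether ergodicity can always be witnessed by a successful flow.

* For **monotone** PCA it can, using i.i.d. single-site update functions (van den Berg and Steif [1]).
* Without monotonicity, i.i.d. nearest-neighbour update functions can fail, even for the noisy XOR automaton (Bérard [3]).
* In **dimension one with positive rates**, Bérard [2] proved that exponential ergodicity gives a spatially periodic version of a homogeneous flow with exponential tails. He deduced stability under perturbations. He left open the case $d\ge2$, and also whether $\pi$ itself, rather than a blocked version of it, has a finitary coding.
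* Marcovici, Sablik and Taati [10] derived spatial mixing of $\pi$ from convergence rates. They conjectured that $\pi$ is isomorphic to a Bernoulli shift for most of the classes they study, and that every ergodic PCA is uniformly ergodic.
* Marcovici and Taati [11] recently proved (1), in every dimension, for all PCA with a strictly positive rule and an i.i.d. invariant measure. Their proof uses entropy.

Spinka [14] obtained finitary codings for Markov random fields under spatial mixing conditions. These conditions are uniform over boundary conditions, which (1) does not control, and the invariant measure of a PCA need not be Markov.

### 1.3 New results

**Theorem 1.** *Consider any PCA, in any dimension.*

*(a) If it is ergodic and $\delta(r,Kr)\le 1/4$ for some integer $K$ and all large $r$, then it admits a successful flow. In particular, $\pi$ is a finitary factor of an i.i.d. field.*

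*(b) It is exponentially ergodic if and only if it admits a flow for which $\tau$ has an exponential tail. For any $\gamma\in(0,1)$, this flow can be chosen so that the coding radius exceeds $r$ with probability $O(r^{-\gamma})$.*

Factors of i.i.d. fields on $\mathbb Z^d$ are isomorphic to Bernoulli shifts [12], so $\pi$ is Bernoulli in both cases.

The ranges $R_k$ in Theorem 1 grow with $k$. To obtain a homogeneous flow we use a condition on $\pi$ alone. For $X\sim\pi$, let
$$\sigma(m,R)=\mathbb E\,\big\|\operatorname{Law}(X_{B_m}\mid X_{\mathbb Z^d\setminus B_m})-\operatorname{Law}(X_{B_m}\mid X_{B_R\setminus B_m})\big\|.$$
By martingale convergence, $\sigma(m,R)\to0$ as $R\to\infty$ for every measure. We ask for a very slow rate:

> **(M)** For all $\beta,k>0$, there are infinitely many $m$ with $\sigma(m,\lceil e^{\beta m}\rceil)\le m^{-k}$.

**Theorem 2.** *Consider an exponentially ergodic PCA on $\mathbb Z^d$ with positive rates. If $d\ge2$, assume that $\pi$ satisfies (M). Then:*

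*(i) There is a homogeneous flow with $\mathbb P(N>k)\le2^{-k}$. Hence $\pi$ is a finitary factor of an i.i.d. field whose coding radius has an exponential tail.*

*(ii) On the torus $(\mathbb Z/n\mathbb Z)^d$, the mixing time is $O(\log n)$ as $n\to\infty$.*

*(iii) Every rule $p'$ sufficiently close to $p$ is exponentially ergodic and satisfies (i) and (ii).*

Nothing is assumed about the invariant measures of the perturbed rules. Theorem 2 covers the following classes.

* **Markov and Gibbs invariant measures.** Every finite-range Markov random field satisfies (M). So does every Gibbs measure for a translation-invariant potential $\Psi$ whose tail $v(r)=\sum_{A\ni0,\,A\not\subset B_r}\|\Psi_A\|_\infty$ decays faster than every power of $\log r$. Indeed, $\sigma(m,R)\le4|B_m|\,v(R-m)$.
* **Reversible PCA with a strictly positive rule**, such as parallel heat-bath dynamics. Their reversible measures are finite-range Gibbs measures [7]. For these, exponential ergodicity in infinite volume is enough for (i)–(iii).
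* **PCA with a strictly positive rule and an i.i.d. invariant measure.** Here (1) holds by [11], so (i)–(iii) hold with no further assumption. This class includes the automaton of [3] and all surjective cellular automata with positive additive noise, in every dimension.

The last theorem shows that ergodicity alone is not enough for Theorem 1, and that positive rates cannot be dropped from Theorem 2.

**Theorem 3.** *(a) There is an ergodic nearest-neighbour PCA on $\mathbb Z$ with $\delta(0,t)=1$ for all $t$. It is not uniformly ergodic, and no coupling of any kind makes all initial conditions agree at the origin at a given time.*

*(b) There is an exponentially ergodic nearest-neighbour PCA on $\mathbb Z$, with i.i.d. invariant measure, for which every homogeneous flow has $\mathbb E N=\infty$.*

I do not know whether (M) can be removed from Theorem 2 when $d\ge2$, or whether every uniformly ergodic PCA admits a successful flow. Continuous time is not treated here.

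Below, $c$ and $C$ denote positive constants that do not depend on the scale parameters.

## 2. Tools

### Noise

Let $\omega_{x,s}$, for $x\in\mathbb Z^d$ and $s\ge1$, be i.i.d. random maps $S^{B_1}\to S$ whose values at different $u$ are independent with laws $p(u,\cdot)$. The recursion
$$X_s(x)=\omega_{x,s}(X_{s-1}|_{x+B_1})$$
realizes the PCA. We call $\omega$ the *noise*. Each noise variable takes values in a fixed finite set. The restriction $X_t|_A$ depends only on the initial condition and the noise in $A^{+t}$.

In our couplings the noise depends on the initial condition, but it has the correct i.i.d. law for each fixed initial condition.

### Coupling all initial conditions at once

The next lemma is a form of the classical comparison between total variation mixing and minorization (compare [8]). Its bound does not depend on the sizes of the state spaces.

**Lemma 4.** *Let $M_1,M_2$ be stochastic matrices from $E$ to $E'$ and from $E'$ to $E''$, where all three sets are finite. Suppose all rows of $M_1$ are within distance $\alpha$ of one law $\lambda$, and all rows of $M_2$ are within distance $\beta$ of one law $\nu$. Let $W$ be a finite-valued random variable, and let $(O_e)_{e\in E}$ be functions with $O_e(W)\sim M_1M_2(e,\cdot)$.*

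*Then there are functions $(W_e)_{e\in E}$ of one uniform variable $U\in[0,1]$, each with the law of $W$, such that $O_e(W_e)$ does not depend on $e$ when $U>\alpha+\beta$.*

*Proof.* Put $k(z,y)=\min(M_2(z,y),\nu(y))$. Since $0\le k(\cdot,y)\le\nu(y)$,
$$M_1M_2(e,y)\ge\sum_zM_1(e,z)k(z,y)\ge\sum_z\lambda(z)k(z,y)-\alpha\nu(y).$$
The right side does not depend on $e$, and its sum over $y$ is at least $1-\beta-\alpha$. So, with $\varepsilon=\min(1,\alpha+\beta)$, we can write $M_1M_2(e,\cdot)=(1-\varepsilon)\nu^*+\varepsilon\nu_e$ for probability laws $\nu^*$ and $\nu_e$.

When $U>\varepsilon$, draw one common output from $\nu^*$. Otherwise draw the output for $e$ from $\nu_e$. Then draw $W_e$ from the law of $W$ conditioned on $O_e(W)$ being that output. The extra randomness can be read from the relative position of $U$ in $[0,\varepsilon]$ or in $(\varepsilon,1]$. ∎

### Random cells

We use a standard random partition. Fix $n$ and give the sites i.i.d. uniform labels. Let each $x$ choose the site with the largest label in $x+B_n$. The *cell* $C_z\subset z+B_n$ is the set of sites that choose $z$. The cell containing $x$ is determined by the labels in $x+B_{3n}$. The *$s$-core* of $C_z$ is
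$$A_z=\{x:x+B_s\subset C_z\}\subset z+B_{n-s}.$$

Suppose $r+s\le n$. If the largest label in $B_{n+r+s}$ lies in $B_{n-r-s}$, then all sites of $B_{r+s}$ choose it. Hence
$$\mathbb P(B_r\text{ lies in a single }s\text{-core})\ \ge\ \Big(\frac{n-r-s}{n+r+s}\Big)^d\ \ge\ 1-\frac{2d(r+s)}n.\tag{3}$$

When we apply Lemma 4 in a cell $C_z$, we use an independent uniform variable $U_z$. We fix the sampling functions once for each of the finitely many local situations seen from $z$. This makes the constructions translation invariant.

## 3. Proof of Theorem 1

**Lemma 5.** *Consider an ergodic PCA. Let $n,s,t\ge1$ and $T=s+t$. There is a local coupling $\Phi$ of duration $T$ and range $4(n+T)$ such that, for each $r\le n$, the map $\xi\mapsto\Phi(\xi)|_{B_r}$ is constant with probability at least*
$$\Big(\frac{n-r}{n+r+2T}\Big)^d\big(1-\delta(n+t,s)-\delta(n,t)\big).$$

*Proof.* Take cells with parameter $n+T$, and their $T$-cores $A_z\subset z+B_n$. In each cell, apply Lemma 4 with the following data:

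* $e=\xi|_{C_z}$, and $W$ is the noise in $C_z\times[1,T]$;
* $O_e(W)=X_T|_{A_z}$;
* $M_1$ is the transition from $\xi|_{C_z}$ to $X_s|_{A_z^{+t}}$, and $M_2$ is the transition from $X_s|_{A_z^{+t}}$ to $X_T|_{A_z}$.

The hypotheses hold with $\alpha=\delta(n+t,s)$ and $\beta=\delta(n,t)$. Define $\Phi(\xi)$ by running the PCA with the noise $W_e$ in each cell. For fixed $\xi$, conditionally on the labels, this noise has the correct law in each cell and is independent between cells. Thus $\Phi(\xi)\sim P^T(\xi,\cdot)$.

The range is at most $T+3(n+T)$. The output on $A_z$ is constant when $U_z>\alpha+\beta$, so (3) gives the bound. ∎

Let $\Phi_1,\Phi_2,\dots$ be independent couplings from Lemma 5, with parameters $n_k$ and durations $T_k$. Put $r_k=R_1+\dots+R_k$ and $r_0=0$. Let $G_k$ be the event that $\Phi_k(\cdot)|_{B_{r_{k-1}}}$ is constant. These events are independent, and $G_k$ implies $N\le k$.

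**(a)** Choose inductively a large $n_k\ge2r_{k-1}$, and take $t=Kn_k$ and $s=K(n_k+t)$. Lemma 5 gives
$$\mathbb P(G_k)\ge\tfrac12(3+8K+4K^2)^{-d}.$$
Hence $N<\infty$ almost surely.

**(b)** By (2), a flow with an exponential tail gives exponential ergodicity. Conversely, assume (1). Fix $1<\lambda<1/\gamma$ and take
$$s=t=\lceil\lambda^k\rceil,\qquad n_k=\Big\lceil\exp\frac{b\lambda^k}{a+1}\Big\rceil .$$
Then $\delta(n_k+t,t)\le C/n_k$ and $r_{k-1}+T_k\le Cn_{k-1}$. Lemma 5 gives $\mathbb P(G_k^c)\le Cn_{k-1}/n_k$. Therefore
$$\mathbb P(N>k)\le C^k/n_k=n_k^{-1+o(1)}.$$
Since $\tau\le C\lambda^N$, the time $\tau$ has an exponential tail. The coding radius is at most $Cn_N$, and $n_{k+1}\le2n_k^\lambda$. So the radius exceeds $r$ with probability at most $r^{-1/\lambda+o(1)}$. ∎

## 4. A finite-size condition

Let $\Lambda$ be a finite set of sites and $w$ any deterministic array of maps $S^{B_1}\to S$. Write $Q_t^{\Lambda,w}(\xi,\cdot)$ for the law of the *entire* configuration $X_t$ when $X_0=\xi$ and the noise is random over $\Lambda$ and equal to $w$ elsewhere. Define
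$$\Delta(t,L)=\sup\big\|Q_t^{B_L,w}(\xi,\cdot)-Q_t^{B_L,w}(\xi',\cdot)\big\|,$$
where the supremum is over all $w$ and all $\xi,\xi'$ that agree outside the origin. Our finite-size condition, in the tradition of constructive criteria such as [9], is
$$\theta:=|B_t|\,\Delta(t,L)<1\quad\text{for some }t,L\ge1.\tag{$\star$}$$

Suppose $\xi,\xi'$ agree outside $A$, and $A^{+L}\subset\Lambda$. Change the sites $x\in A$ one at a time, conditioning each time on the noise outside $x+B_L$. This gives
$$\|Q_t^{\Lambda,w}(\xi,\cdot)-Q_t^{\Lambda,w}(\xi',\cdot)\|\le|A|\,\Delta(t,L).\tag{4}$$
In particular, $\Delta(t,L)$ is non-increasing in $L$.

**Proposition 6.** *Every PCA satisfying $(\star)$ is exponentially ergodic and satisfies conclusions (i)–(iii) of Theorem 2.*

*Proof.* **Step 1: amplification.** Let $\xi,\xi'$ agree outside the origin, and let $\Lambda\supset B_L$. The two laws at time $t$ have the same marginal outside $B_t$. Sample that marginal once, and couple the two conditional laws optimally. The resulting configurations always agree outside $B_t$, and they differ with probability at most $\Delta(t,L)$.

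Now apply (4), with $A=B_t$, to the remaining time steps. By induction,
$$\Delta(kt,L+kt)\le\theta^k.$$
Thus $\Delta(s,2s)\le e^{-cs}$ for all large multiples $s$ of $t$. Fix such an $s$.

**Step 2: erasing a finite set.** Let $A$ be finite, let $D\subset\mathbb Z^d$, and put $D'=D\setminus A$. Call the noise in
$$(A^{+2s}\times[1,s])\ \cup\ (A^{+5s}\times[s+1,2s])$$
*free*. Fix all other noise, and fix $\xi$ outside $D$. Consider
$$Z=X_s|_{A^{+7s}\setminus D'^{+s}},\qquad O=X_{2s}|_{A^{+6s}\setminus D'^{+2s}}.$$
Both depend only on data in $A^{+8s}$, and $O$ is a function of $Z$ and the noise after time $s$.

The variable $Z$ does not depend on $\xi|_{D'}$. By (4), its laws for different values of $\xi|_D$ are within $|A|e^{-cs}$ of each other.

All possible values of $Z$ agree outside $A^{+3s}$, since the sites there see neither free noise nor $D$. Extend these values to full configurations by one fixed symbol and apply (4) again. The laws of $O$ given different values of $Z$ are then within $|A^{+3s}|e^{-cs}$ of each other.

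By Lemma 4, we can sample the free noise, with the correct law for each $\xi$, so that $O$ does not depend on $\xi|_D$ when $U>2|A^{+3s}|e^{-cs}$.

**Step 3: one round.** A round takes as input a configuration $\xi$ and a set $D$. Draw cells with parameter $n=s^2$, and let $A_z$ be their $8s$-cores. Sample all noise that is not free for any $A_z$, using the same values for every $\xi$. Then apply Step 2 in each cell with $A=A_z$. Since $A_z^{+8s}\subset C_z$, these operations do not interfere. The total noise is i.i.d., so the output has law $P^{2s}(\xi,\cdot)$.

Call the cell $C_z$ *bad* if $U_z\le\varepsilon:=2|B_n|e^{-cs}$, and set
$$D^{\rm new}=\Big(D\setminus\bigcup_zA_z\Big)^{+2s}\ \cup\bigcup_{C_z\text{ bad}}C_z .$$
We claim that inputs agreeing outside $D$ give outputs agreeing outside $D^{\rm new}$. Let $x\notin D^{\rm new}$.

* Suppose $x\in A_z^{+6s}$ for some $z$. Then $C_z$ is not bad, and $x+B_{2s}\subset C_z$ meets no other core. So $x\notin(D\setminus A_z)^{+2s}$, and Step 2 applies at $x$.
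* Otherwise, the output at $x$ uses no free noise, and $x+B_{2s}$ is disjoint from $D$.

This proves the claim.

**Step 4: the flow.** Let $\Phi$ consist of $\ell=2d+1$ independent rounds, with $D_0=\mathbb Z^d$ and $D_j=D_{j-1}^{\rm new}$. The sets $D_j$ do not depend on the initial condition. The map $\Phi$ is a local coupling of range $R=4\ell s^2$, and it is constant at every site outside $D_\ell$.

Suppose $0\in D_\ell$, and trace back through the rounds. Either a bad cell meets $B_{2s\ell}$ in some round, or in every round some site of $B_{2s\ell}$ lies outside all cores. By (3),
$$\mathbb P(0\in D_\ell)\le\ell\,|B_{2s\ell}|\,\varepsilon+(C/s)^{\ell}\le Cs^{-2d-1}.$$
Since $|B_R|\le Cs^{2d}$, we can take $s$ so large that $|B_R|\,\mathbb P(0\in D_\ell)\le1/2$.

Let $\Phi_1,\Phi_2,\dots$ be i.i.d. copies of $\Phi$. If $N>k$, there is a path $x_1=0,x_2,\dots,x_k$ with $x_{j+1}\in x_j+B_R$ such that each $\Phi_j(\cdot)(x_j)$ is non-constant. A union bound over paths gives $\mathbb P(N>k)\le2^{-k}$. This proves (i), and exponential ergodicity follows from (2).

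**Step 5: tori and perturbations.** The quantity $\Delta(t,L)$ involves only data in $B_{L+2t}$. So the coupling of Step 1 also exists on a torus of large side $n$. It turns one discrepancy into at most $\theta$ discrepancies on average after $t$ steps. By path coupling [4], the distance to equilibrium after $kt$ steps is at most $n^d\theta^k$. This proves (ii).

Finally, $\Delta(t,L)$ is a maximum of finitely many continuous functions of $p$. So $(\star)$ is an open condition, which proves (iii). ∎

## 5. Proof of Theorem 2

By Proposition 6, it remains to prove $(\star)$. Hypothesis (1) compares laws in a finite window, whereas $(\star)$ compares laws of entire configurations. A discrepancy can be nearly invisible in the window and still be recorded in its correlations with the outside, as happens in Theorem 3(b).

We first show that, at equilibrium, positive rates absorb a small modification even in this global sense. We then decompose a large discrepancy into small modifications that keep the system close to equilibrium.

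### 5.1 Small modifications are absorbed

The next proof compares volume with surface, in the spirit of Burton and Keane [5]. We write $\mathsf H$ for entropy and $\mathsf I$ for mutual information.

**Lemma 7.** *Consider an ergodic PCA with positive rates. Let $t\ge2$, $L\ge10t$ and $A\subset B_{2t}$, and suppose $|B_L|\,\delta(L,t-1)\le1$. There is a function $g:\mathcal X\to[0,1]$, depending only on the sites in $B_{2L}$, such that*
$$\pi(g)^2\le C\,t^{d+2}\,\kappa^{-|A^{+1}|}\,L^{-1}$$
*and*
$$\|Q_t^{\Lambda,w}(\eta,\cdot)-Q_t^{\Lambda,w}(\eta',\cdot)\|\le g(\eta)+g(\eta')\tag{5}$$
*for all finite $\Lambda\supset B_{2L}$, all $w$, and all $\eta,\eta'$ that agree outside $A$.*

*Proof.* Choose points $x_1,\dots,x_M$, with $M\ge c(L/t)^d$, such that the boxes $x_i+B_{3t}$ are disjoint and contained in $B_{L-t}$. Run the PCA from $\eta$ with i.i.d. noise, and write $\mathbb P_\eta$ for its law. Let $W$ be the noise in $(B_{L+t}\setminus B_{L-t})\times[1,t]$. Put
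$$O=(X_t|_{B_L},W),\qquad E_i=\{X_1\equiv0\text{ on }x_i+A^{+1}\},$$
$$g_i(\eta)=\big\|\mathbb P_\eta(O\in\cdot)-\mathbb P_\eta(O\in\cdot\mid E_i)\big\|.$$
The function $g_i$ depends only on $\eta|_{B_{L+t}}$.

*Comparing two initial conditions.* Let $\eta,\eta'$ agree outside $x_i+A$. Conditioning on $E_i$ fixes $X_1$ at every site where their difference could be felt. It does not affect $W$, the other sites of $X_1$, or the later noise. So the two conditional laws of $O$ coincide, and the unconditional laws are within $g_i(\eta)+g_i(\eta')$.

The entire configuration $X_t$ is a function of three things: the variable $O$, the initial condition outside $B_{L-t}$, and the noise outside $B_{L+t}$. The second is the same for $\eta$ and $\eta'$, and the third is independent of $O$. Hence, for $\Lambda\supset B_{L+t}$ and all $w$,
$$\|Q_t^{\Lambda,w}(\eta,\cdot)-Q_t^{\Lambda,w}(\eta',\cdot)\|\le g_i(\eta)+g_i(\eta').\tag{6}$$

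*Most $g_i$ are small.* Under $\mathbb P_\eta$, the events $E_i$ are independent, and each has probability at least $\kappa^{|A^{+1}|}$. Pinsker's inequality and this independence give
$$2\kappa^{|A^{+1}|}\sum_ig_i(\eta)^2\le\sum_i\mathsf I(\mathbf 1_{E_i};O)\le\mathsf I\big((\mathbf 1_{E_i})_i;O\big)\le\mathsf I(X_1;X_t|_{B_L})+\mathsf H(W).$$
Counting noise variables gives $\mathsf H(W)\le Ct^2L^{d-1}$.

The conditional law of $X_t|_{B_L}$ given $X_1$ is always within $2\delta(L,t-1)$ of its unconditional law. By Fano's inequality, two laws at distance $\varepsilon$ on a finite set $F$ have entropies differing by at most $\varepsilon\log|F|+\log2$. So $\mathsf I(X_1;X_t|_{B_L})\le2\log|S|+\log2$. Therefore, for every $\eta$,
$$\frac1M\sum_ig_i(\eta)^2\le C\,t^{d+2}\kappa^{-|A^{+1}|}L^{-1}.\tag{7}$$

*Averaging.* Define $g(\eta)=\frac1M\sum_ig_i(\eta(\cdot-x_i))$. It depends only on the sites in $B_{2L}$. Translating (6) by $-x_i$ and averaging over $i$ gives (5). Since $\pi$ is translation invariant, $\pi(g)=\frac1M\sum_i\pi(g_i)$. The bound on $\pi(g)$ follows from (7) and Cauchy–Schwarz. ∎

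### 5.2 Choice of scales

Let $m$ be a large integer, and set
$$n=m^{d+2},\qquad L=\lceil\exp(m^{d+1})\rceil,\qquad T=2n+m .$$
We will show that, for arbitrarily large $m$,
$$\Delta(T,4L)\le Cn^{-d-1}.\tag{8}$$
Since $|B_T|\le Cn^d$, this implies $(\star)$.

Fix $w$, and fix $\xi,\xi'$ agreeing outside the origin. From now on, the noise is random over $B_{4L}$ and equal to $w$ elsewhere. Let $\mu,\mu'$ be the laws at time $n+m$, starting from $\xi,\xi'$. Let $G$ be the kernel of the last $n$ steps. We must bound $\|\mu G-\mu'G\|$.

By (1), $|B_L|\,\delta(3L,n-1)\le e^{-m}$ for large $m$. Since $n+m\le L$, the frozen noise does not influence $B_{3L}$ by time $n+m$. Thus
$$\|\mu-\pi\|_{B_{3L}}\le e^{-m},\qquad\|\mu'-\pi\|_{B_{3L}}\le e^{-m}.\tag{9}$$
Lemma 7 applies to $G$, with $t=n$. For any $A\subset B_{2n}$ with $|A^{+1}|\le Cm^d$, it gives a function $g$ satisfying
$$\pi(g)\le e^{-m}.\tag{10}$$

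If the two processes use the same noise up to time $n$, they agree outside $B_n$ at that time. The set $B_n$ is too large for (10). We use the intermediate $m$ steps to reduce to smaller sets.

### 5.3 Dimension one

During the intermediate $m$ steps, couple the noises in $B_{n+2m}$ so that the outputs agree on $B_{n+m}$ with probability at least $1-2\delta(n+m,m)$. Use common noise elsewhere. On success, the configurations agree outside
$$A=B_{n+3m}\setminus B_{n+m}.$$
When $d=1$, we have $|A^{+1}|\le Cm$. So (5), (9) and (10) give
$$\|\mu G-\mu'G\|\le2\delta(n+m,m)+\mu(g)+\mu'(g)\le Ce^{-cm}.$$
This proves (8).

### 5.4 Any dimension, under (M)

Let $R=\lceil e^{bm/(2a)}\rceil$. For large $m$, we have $n+m\le R$, $3R\le L$ and $\delta(2R,m)\le Ce^{-bm/2}$. By (M), we can take $m$ arbitrarily large with
$$\sigma(m,R)\le n^{-11d-5}.$$

For $x\in B_n$, let $\Gamma_x$ be the kernel that resamples the block $x+B_m$ from its conditional law under $\pi$, given the configuration on $B_{2R}\setminus(x+B_m)$. If that configuration has probability zero, $\Gamma_x$ fills the block with $0$. In either case, $\Gamma_x(\eta,\cdot)$ does not depend on $\eta|_{x+B_m}$.

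Since $x+B_R\subset B_{2R}$, conditional Jensen and the triangle inequality give
$$\|\pi\Gamma_x-\pi\|\le2\sigma(m,R).\tag{11}$$

We will insert a product $\Gamma$ of these kernels at time $n+m$. We show that $\Gamma$ nearly merges $\mu$ and $\mu'$, and that inserting it hardly changes the law at time $T$.

**Step 1: choosing $\Gamma$.** We claim that there is a product $\Gamma=\Gamma_{y_1}\cdots\Gamma_{y_J}$, with $y_j\in B_n$ and $J\le Cn^{5d+2}$, such that the functions
$$f_x(\eta)=\|\Gamma(\eta,\cdot)-\Gamma_x\Gamma(\eta,\cdot)\|$$
satisfy
$$\pi(f_x)\le n^{-2d-1}\qquad\text{for all }x\in B_n.\tag{12}$$
Here kernels act from left to right.

The proof is an entropy increment argument. Any such product reads only $B_{2R}$ and changes only $B_{n+m}$. Regard it as a kernel on $S^{B_{2R}}$. Let $Z$ have the marginal law of $\pi$ on $B_{2R}$, and let $Z'\sim\Gamma(Z,\cdot)$. Put
$$h(\Gamma)=\mathsf H(Z'\mid Z)\in\big[0,\ |B_{n+m}|\log|S|\big].$$
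The conditional law of $Z'$ given $Z$ outside $x+B_m$ is exactly $\Gamma_x\Gamma(Z,\cdot)$. By Pinsker's inequality,
$$h(\Gamma_x\Gamma)-h(\Gamma)=\mathbb E\,D_{\rm KL}\big(\Gamma(Z,\cdot)\,\big\|\,\Gamma_x\Gamma(Z,\cdot)\big)\ge2\,\pi(f_x)^2 .$$

Start with the identity kernel. Whenever (12) fails for some $x$, replace $\Gamma$ by $\Gamma_x\Gamma$. Each replacement increases $h$ by at least $2n^{-4d-2}$, so the procedure stops after at most $Cn^{5d+2}$ steps. This proves the claim.

**Step 2: $\Gamma$ nearly merges the two laws.** Suppose $\eta,\eta'$ agree outside $x+B_m$. Then $\Gamma_x\Gamma(\eta,\cdot)=\Gamma_x\Gamma(\eta',\cdot)$, so
$$\|\Gamma(\eta,\cdot)-\Gamma(\eta',\cdot)\|\le f_x(\eta)+f_x(\eta').$$

Take any two configurations at time $n$ that differ at a single site $x\in B_n$. Run them for $m$ steps with the same noise. The results agree outside $x+B_m$. Each has a law within $\delta(2R,m)$ of $\pi$ on $B_{2R}$, and $f_x$ depends only on $B_{2R}$. After applying $\Gamma$, their laws are therefore within $2\pi(f_x)+2\delta(2R,m)$.

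Our two processes can be coupled to agree outside $B_n$ at time $n$. Changing the sites of $B_n$ one at a time gives
$$\|\mu\Gamma-\mu'\Gamma\|\le2|B_n|\big(n^{-2d-1}+\delta(2R,m)\big)\le Cn^{-d-1}.\tag{13}$$

**Step 3: $\Gamma$ is absorbed.** Take $g$ from Lemma 7 with $A=B_m$. For $y\in B_n$, let $g^y$ be its translate associated with the block $y+B_m$. It depends only on $B_{3L}$, and $\pi(g^y)\le e^{-m}$ by (10).

Put $\mu_0=\mu$ and $\mu_j=\mu\Gamma_{y_1}\cdots\Gamma_{y_j}$. Each $\Gamma_y$ reads and changes only sites of $B_{3L}$, so it does not increase $\|\cdot\|_{B_{3L}}$. By (9) and (11),
$$\|\mu_j-\pi\|_{B_{3L}}\le e^{-m}+2J\sigma(m,R)\qquad(0\le j\le J).$$
The measures $\mu_{j-1}$ and $\mu_j$ can be coupled to agree outside $y_j+B_m$. So (5) gives
$$\|\mu_{j-1}G-\mu_jG\|\le\mu_{j-1}(g^{y_j})+\mu_j(g^{y_j})\le4e^{-m}+4J\sigma(m,R).$$
Summing over $j$,
$$\|\mu G-\mu\Gamma G\|\le4Je^{-m}+4J^2\sigma(m,R)\le Cn^{-d-1}.\tag{14}$$
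The same bound holds for $\mu'$.

Combining (13) and (14),
$$\|\mu G-\mu'G\|\le\|\mu G-\mu\Gamma G\|+\|\mu\Gamma-\mu'\Gamma\|+\|\mu'\Gamma G-\mu'G\|\le Cn^{-d-1}.$$
All bounds are uniform in $\xi,\xi'$ and $w$. This proves (8), and with it Theorem 2. ∎

## 6. Proof of Theorem 3

### (a) An ergodic PCA that is not uniformly ergodic

Like the example of Chassaing and Mairesse [6], the construction uses coalescing random walks. Each site of $\mathbb Z$ may carry an *arrow*. It may also carry a *walker*, marked $0$ or $1$. The update rule is as follows.

* There is an arrow at $x$ if and only if there was an arrow at $x+1$ and no walker at $x$ or $x-1$.
* There is a walker at $x$ if and only if there was a walker marked $0$ at $x$, a walker marked $1$ at $x-1$, or an arrow at $x$. It receives a fresh uniform mark.

Thus arrows move left and leave walkers behind them. Walkers stay put or step right, merge when they meet, and never die. An arrow strictly to the right of a walker either remains strictly to its right or is destroyed.

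**Ergodicity.** Fix an initial configuration and a site $z$. Let $x_0\ge z$ be the initial position of some arrow in $[z,\infty)$. If there is no such arrow, put $x_0=z$. We claim that
$$\text{at time }s\ge1\text{ there is no arrow in }(x_0-s+1,\ x_0].\tag{15}$$
This is clear if there is initially no arrow in $[z,\infty)$. Otherwise, there is a walker at $x_0$ at time $1$, and it stays in $[x_0,\infty)$ forever. Arrows to its right at time $1$ never enter $(-\infty,x_0]$. All other arrows move left at speed one or disappear. This proves (15).

Let $t$ be large and $k=\lfloor t/3\rfloor$. By (15), no arrow visits $[z-k,z]$ during the times $[t-k,t]$. So $z$ can be occupied at time $t$ only by a walker descending from a walker present at time $t-k$.

Give every space-time site at positive times an independent uniform mark $j$, to be used by any walker there. Let $I_i$ be the set of sites at time $t-i$ from which the marks lead to $z$ at time $t$. Then $I_0=\{z\}$. If $I_i=[l,r]$ is nonempty, then
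$$I_{i+1}=[\,l-j_{l-1},\ r-j_r\,],$$
with the marks taken at time $t-i-1$. So $|I_i|$ is a lazy simple random walk started at $1$ and absorbed at $0$. Hence $\mathbb P(I_k\ne\emptyset)\to0$.

The probability that $z$ is occupied therefore tends to zero. The PCA is ergodic, and $\pi$ is the point mass at the empty configuration.

**Non-uniformity.** Start with a single arrow at site $t$. All the walkers it creates stay to its right, so it is at the origin at time $t$ with probability one. Hence $\delta(0,t)=1$. The empty configuration stays empty, so these two initial conditions disagree at the origin at time $t$ under every coupling. ∎

### (b) Positive rates are needed for homogeneous flows

Each site carries two bits $(u,v)$. At each step, $u(x)$ is replaced by a fresh Bernoulli$(1/4)$ bit, and
$$v_{t+1}(x)=v_t(x)+u_t(x-1)+u_t(x)\pmod2 .$$
Put $W_t(x)=u_0(x)+\dots+u_{t-1}(x) \bmod 2$. Then
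$$v_t(x)=v_0(x)+W_t(x-1)+W_t(x)\pmod 2.$$
For $t\ge1$, the bits $W_t(x)$ are independent of each other and of $u_t$, and $\mathbb E(-1)^{W_t(x)}=\pm2^{1-t}$. If they were exactly uniform, $v_t$ would be i.i.d. uniform. Thus the PCA is ergodic with an i.i.d. invariant measure, and
$$\delta(r,t)\le(2r+2)\,2^{-t}.$$

Let $\xi$ be the all-zero configuration. Let $\xi'$ differ from it only by having $v_0(0)=1$. From either initial condition, the sum of $v_t$ over $(-i,j]$ equals $v_0(0)+W_t(-i)+W_t(j)$ modulo $2$. By the law of large numbers, almost surely,
$$\frac1{n^2}\sum_{i,j=1}^n(-1)^{v_t(-i+1)+\dots+v_t(j)}\ \longrightarrow\ (-1)^{v_0(0)}\,4^{1-t}\qquad(n\to\infty).$$
So $P^t(\xi,\cdot)$ and $P^t(\xi',\cdot)$ are mutually singular for every $t\ge1$.

Consider any homogeneous flow, of range $R$. The images of $\xi$ and $\xi'$ under $\Phi_1\circ\dots\circ\Phi_k$ differ almost surely, but they agree outside $B_{kR}$. By translation invariance,
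$$|B_{kR}|\,\mathbb P(N>k)\ge1 .$$
Since $d=1$, summing over $k$ gives $\mathbb EN=\infty$. ∎
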